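\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\SL}{\mathbf{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\zardim}{zardim}

\newcommand{\alg}{\mathrm{alg}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Simple groups in valued fields: a short proof]{A short proof of the classification of simple groups definable in some valued fields}
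\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gismatullin, Halupczok and Macpherson classified the non-abelian definably almost simple groups in the home sort of a 1-$h$-minimal henselian field, and the linear ones in algebraically closed valued fields of positive characteristic. We give a much shorter proof of their theorem. The main step is the same in all characteristics and does not use definability: if $K$ is a perfect henselian field of any rank and $\bH$ is semisimple and almost $K$-simple, then every unbounded open subgroup of $\bH(K)$ contains $\bH(K)^+$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When the definable sets of a field are geometrically tame, one expects its definable simple groups to come from algebraic groups. For o-minimal structures a result of this kind is due to Peterzil, Pillay and Starchenko \cite{PPS}. For valued fields it was obtained by Gismatullin, Halupczok and Macpherson \cite{GHM}, in a setting which includes all henselian fields of characteristic 0, with or without analytic structure.

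The purpose of this paper is to give a short proof of their result, stated next. Valuations are non-trivial and of arbitrary rank, and a \emph{definable} set is a subset of some $K^m$ definable with parameters. A definable group is \emph{definably almost simple} if its proper definable normal subgroups are all finite.

\begin{theorem}[{\cite[Theorem 1.0.1]{GHM}}]\label{main}
Let $G$ be an infinite, non-abelian, definably almost simple group, definable in a structure $(K,v,\ldots)$. Assume one of the following.
\begin{enumerate}
\item[(i)] $(K,v)$ is henselian of characteristic $0$, and $(K,v,\ldots)$ is 1-$h$-minimal.
\item[(ii)] The structure is a pure algebraically closed valued field of characteristic $p>0$, and $G\leq\SL_n(K)$ for some $n$.
\end{enumerate}
Then $G/Z(G)$ is definably isomorphic to a group $G^*$ with
\[\bH(K)^+\leq G^*\leq\bH(K),\]
for some linear algebraic $K$-group $\bH$ which is semisimple, almost $K$-simple and $K$-isotropic. In case {\rm (ii)}, $G^*=\bH(K)$.
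\end{theorem}

The terminology is recalled in Section~\ref{sec:background}. As in \cite{GHM}, the plan is to realise $G/Z(G)$ as an open subgroup of some $\bH(K)$, to show that it is unbounded, and to conclude that it contains $\bH(K)^+$. Each of the three stages is carried out differently.

In the first stage, the argument of \cite{GHM} in characteristic 0 develops the Lie algebra of a definable group, proves that it is simple, and analyses its automorphism group through its centroid. We need no Lie bracket on $T_e(G)$. We choose a representation whose image has Zariski closure $\bH$ of least dimension, which forces $\bH$ to be almost $K$-simple. The image of $T_e(G)$ is then a non-zero ideal of the Lie algebra of $\bH$, so is all of it. This is the classical argument that a closed Zariski dense subgroup of a simple Lie group is discrete or open.

In the second stage, \cite{GHM} uses invariant valuations on $K^n$ whose values are cuts in the value group. We simply take the normal core of a congruence subgroup.

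The third stage is the hardest. For real-valued valuations, the relevant statements are theorems of Bruhat--Tits--Rousseau and of Tits, proved in an elementary way by Prasad \cite{Pra82}. To reach arbitrary rank in characteristic 0, the authors of \cite{GHM} reduce to residue characteristic 0, transport the 1-$h$-minimal structure to a Hahn field, and approximate that field by an increasing family of Hahn subfields. This requires the subgroup to be definable. In characteristic $p$ they use a separate reduction to \cite{Pra82}. We prove one stronger statement, Theorem~\ref{thm:unbounded}, which covers both cases, includes the isotropy of $\bH$, and holds for subgroups that need not be definable. The point is that in a suitable elementary extension, a single infinitely large element of the group determines a field $F\supseteq K$ with a real-valued valuation that is \emph{trivial on $K$}. One contraction argument over $F$ then captures all of $\bH(K)^+$ at once.

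Several ideas in that proof are borrowed. Claims 2 and 3 adapt the trace and contraction arguments of \cite[Lemmas 1 and 2]{Pra82} (see also \cite[Section 1]{Pra20}); we prove them in full and do not invoke Prasad's theorems. Running those arguments over a subfield of an elementary extension that has a rank one coarsening is an idea from \cite[Section 4.1]{GHM}. What is new is the choice of subfield, which makes Hahn fields, approximation and definability unnecessary. The construction of $F$ is modelled on Robinson's field of asymptotic numbers \cite{LR}. We also mention the work of Pillay, Yao and Zhang \cite{PYZ} on the $p$-adically closed case, which relies on \cite{Pra82} and shows further that definably simple groups are then abstractly simple.

No result of \cite{GHM} is used. Apart from textbook material, we quote the dimension theory of 1-$h$-minimal fields, the Lie group structure of Acosta L\'opez and Hasson \cite{AH}, and a generation theorem of Borel and Tits \cite{BT}. All three are also inputs to \cite{GHM}.

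\medskip
{\bf Organisation of paper.}
Section~\ref{sec:background} states the results we quote. Section~\ref{sec:linear} embeds $G/Z(G)$ as an open subgroup of $\bH(K)$. Unbounded open subgroups are treated in Section~\ref{sec:unbounded} and bounded ones in Section~\ref{sec:bounded}. Section~\ref{sec:proof} combines these results.

\section{Background}\label{sec:background}

\subsection{Linear algebraic groups}

Let $K$ be a perfect field. By a \emph{$K$-group} we mean an algebraic subgroup of some $\SL_n$ defined over $K$, and $\GL_n$ is viewed inside $\SL_{n+1}$ when necessary. We write $\zardim$ for the dimension of a variety. The following are again $K$-groups: the Zariski closure of a subgroup of $\SL_n(K)$; the identity component, derived group and radical of a $K$-group; and its quotient by a normal $K$-subgroup. See \cite{Bor} for this and for other standard facts.

Semisimple groups are understood to be connected. A semisimple $K$-group $\bH\neq 1$ is \emph{almost $K$-simple} if $1$ and $\bH$ are its only connected normal $K$-subgroups. Equivalently, $\Gal(K^{\alg}/K)$ permutes the almost simple factors of $\bH$ transitively. In characteristic 0, the Lie algebra of such a group is a simple Lie algebra over $K$.

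A semisimple $K$-group $\bH$ is \emph{$K$-isotropic} if it contains a non-trivial $K$-split torus, that is, if there is a non-trivial cocharacter $\lambda\colon\mathbf{G}_m\to\bH$ defined over $K$. The group $\bH(K)^+$ is generated by the $K$-points of the unipotent radicals of the parabolic $K$-subgroups of $\bH$. Clearly $\bH(K)^+\leq\bH(F)^+$ for any field $F\supseteq K$. If $K$ is algebraically closed, then $\bH(K)^+=\bH(K)$ \cite[27.5]{Hum}.

For a cocharacter $\lambda$, put
\[\bU(\lambda):=\{x\in\bH:\ \lambda(t)(x-1)\lambda(t)^{-1}\text{ involves only positive powers of }t\}.\]

\begin{fact}\label{fact:BT}
Let $\bH$ be a semisimple almost $K$-simple $K$-group, and $\lambda$ a non-trivial cocharacter of $\bH$ defined over $K$. Then the $K$-points of $\bU(\lambda)$ and of $\bU(\lambda^{-1})$ together generate $\bH(K)^+$.
\end{fact}

Indeed, these two groups are the unipotent radicals of opposite proper parabolic $K$-subgroups \cite[8.4.5 and Section 15.1]{Spr}, so \cite[Proposition 6.2(v)]{BT} applies.

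\subsection{Valued fields}

Let $(K,v)$ be a valued field with value group $\Gamma$. For a matrix $x$, let $v(x)$ be the least value of an entry, so that $v(xy)\geq v(x)+v(y)$. A set of matrices is \emph{bounded} if $v$ is bounded below on it. The word \emph{open} always refers to the valuation topology. Henselianity passes to coarsenings and to relatively algebraically closed subfields \cite[Section 4.1]{EP}.

\begin{fact}\label{fact:dense}
If $(K,v)$ is perfect and henselian and $\bH$ is a connected $K$-group, then every non-empty open subset of $\bH(K)$ is Zariski dense in $\bH$.
\end{fact}

This is the usual consequence of the implicit function theorem \cite[Theorem 7.4]{PZ}: as $\bH$ is smooth, the set projects onto a subset of $K^{\zardim\bH}$ with non-empty interior. We also recall the standard construction of a coefficient field.

\begin{lemma}\label{lem:coeff}
Let $R$ be a henselian valuation ring of a perfect field $L$, with maximal ideal $\mm$, and let $F$ be a maximal subfield of $R$. Then $F$ is relatively algebraically closed in $L$, and $R=F\oplus\mm$.
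\end{lemma}

\begin{proof}
If $x\in L$ is algebraic over $F$, then $x$ is integral over $R$, so $F(x)=F[x]\subseteq R$ and $x\in F$. In particular $F$ is perfect. Now let $x\in R\setminus F$. Since $F(x)\not\subseteq R$, we have $f(x)\in\mm$ for some non-zero $f\in F[X]$. We may take $f$ monic and irreducible, and it is then separable. Hensel's lemma gives a root of $f$ in $x+\mm$, and this root lies in $F$.
\end{proof}

\subsection{Model theory and 1-$h$-minimality}

Algebraically closed valued fields eliminate quantifiers \cite{Rob}: each definable set is a Boolean combination of sets given by conditions $v(f(x))\leq v(f'(x))$, where $f,f'$ are polynomials.

For the definition of 1-$h$-minimality see \cite{CHR,CHRV}. We use it only through the next two facts, in which $(K,v,\ldots)$ is 1-$h$-minimal. The \emph{dimension} $\dim X$ of a non-empty definable set $X$ is the largest $d$ such that some coordinate projection of $X$ to $K^d$ has non-empty interior. Clearly $\dim X\leq\zardim\bH$ if $X\subseteq\bH(K)$.

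\begin{fact}[{\cite[Proposition 5.3.4]{CHR}, \cite[Proposition 3.1.1]{CHRV}}]\label{fact:dim}
Let $X$ be a non-empty definable set.
\begin{enumerate}
\item[(i)] $\dim X=0$ if and only if $X$ is finite.
\item[(ii)] If all fibres of a definable surjection $X\to Y$ have dimension $d$, then $\dim X=\dim Y+d$.
\item[(iii)] $\dim(\overline X\setminus X)<\dim X$, where $\overline X$ is the closure in the valuation topology and $\dim\emptyset=-\infty$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Proposition 6.4 and Corollary 6.11]{AH}}]\label{fact:AH}
\leavevmode
\begin{enumerate}
\item[(i)] Every definable group $G$ has the structure of a definable weak strictly differentiable Lie group, and every definable homomorphism between such Lie groups is strictly differentiable.
\item[(ii)] If two definable homomorphisms from $G$ to a definable group have the same differential at the identity, then the subgroup on which they agree has dimension $\dim G$.
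\end{enumerate}
\end{fact}

Thus $G$ has a tangent space $T_e(G)$ of dimension $\dim G$ over $K$, and a definable homomorphism $f$ has a differential $d_ef$, subject to the chain rule. For $\GL_n(K)$ the structure is that of an open subset of $M_n(K)$. Write $\Int_g(x)=gxg^{-1}$. Then $\Ad(g):=d_e\Int_g$ gives a definable representation of $G$ on $T_e(G)$.

\section{Representations and tangent spaces}\label{sec:linear}

In this section, $(K,v,\ldots)$ and $G$ satisfy the hypotheses of Theorem~\ref{main}, and $Z:=Z(G)$.

\subsection{Linearisation}

We begin with the elementary consequences of definable almost simplicity.

\begin{lemma}\label{lem:basic}
The group $G$ has no proper definable subgroup of finite index. Every proper definable normal subgroup of $G$ lies in $Z$. Moreover, $Z$ is finite and $G/Z$ is non-abelian.
\end{lemma}

\begin{proof}
The normal core of a definable subgroup of finite index is definable and infinite, so equals $G$. Applied to centralisers, this shows that an element with finite conjugacy class is central. A proper definable normal subgroup is finite, hence central. The group $Z$ is itself such a subgroup. If $G/Z$ were abelian, each conjugacy class would lie in a coset of $Z$ and so be finite, and $G$ would be abelian.
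\end{proof}

\begin{lemma}\label{lem:diff}
In case {\rm (i)}, let $f_1,f_2$ be definable homomorphisms from $G$ to a definable group. If $d_ef_1=d_ef_2$, then $f_1=f_2$.
\end{lemma}

\begin{proof}
Let $E$ be the subgroup on which $f_1$ and $f_2$ agree. The fibres of the definable map $x\mapsto f_1(x)f_2(x)^{-1}$ are the left cosets of $E$, and $\dim E=\dim G$ by Fact~\ref{fact:AH}(ii). By Fact~\ref{fact:dim} the image of this map is finite. So $E$ has finite index, and $E=G$.
\end{proof}

\begin{proposition}\label{prop:linear}
There are a semisimple almost $K$-simple $K$-group $\bH$ and a definable homomorphism $\rho\colon G\to\bH(K)$ with kernel $Z$ and Zariski dense image.
\end{proposition}

\begin{proof}
First, $G$ has a definable linear representation with kernel $Z$. In case (i) take $\Ad$: by Lemma~\ref{lem:diff}, $\Ad(g)=1$ if and only if $\Int_g$ is the identity. In case (ii), let $G$ act by conjugation on its $K$-linear span in $M_n(K)$.

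Among all definable representations with kernel $Z$, choose $\rho$ so that the Zariski closure $\bH$ of $\rho(G)$ has least dimension. By Lemma~\ref{lem:basic}, $\bH$ is connected and non-abelian. Let $\bN$ be a proper connected normal $K$-subgroup of $\bH$. The composite $G\to(\bH/\bN)(K)$ has Zariski dense image, so its kernel is a proper definable normal subgroup containing $Z$, and therefore equals $Z$. By minimality, $\bN=1$.

In particular $[\bH,\bH]=\bH$. Hence the radical of $\bH$ is proper, and so is trivial.
\end{proof}

\subsection{Openness}

Fix $\bH\leq\SL_n$ and $\rho$ as in Proposition~\ref{prop:linear}, and put $G^*:=\rho(G)$.

\begin{proposition}\label{prop:open}
The group $G^*$ is open in $\bH(K)$.
\end{proposition}

\begin{proof}
Since $G^*$ is a subgroup, it is enough to find one interior point.

\emph{Case} (i). Let $\hh\subseteq M_n(K)$ be the Lie algebra of $\bH$ over $K$, and let $W$ be the image of $d_e\rho$. Differentiating the equations of $\bH$ along $\rho$ gives $W\subseteq\hh$. Differentiating $\rho\circ\Int_g=\Int_{\rho(g)}\circ\rho$ shows that $W$ is stable under conjugation by $G^*$. By Zariski density, $W\otimes K^{\alg}$ is stable under $\bH$, so $W$ is an ideal of $\hh$. As $\rho$ is non-trivial, Lemma~\ref{lem:diff} gives $W\neq 0$. Since $\hh$ is simple, $W=\hh$. The kernel of $\rho$ is finite, so
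\[\dim G^*=\dim G\geq\dim_K W=\zardim\bH.\]
Put $Y:=\bH(K)\setminus G^*$. By Fact~\ref{fact:dim}(iii), $\dim(\overline Y\setminus Y)<\zardim\bH\leq\dim G^*$. Hence some point of $G^*$ lies outside $\overline Y$, as required.

\emph{Case} (ii). Fix a quantifier-free definition of $G^*$. Since $\bH$ is irreducible and $G^*$ is Zariski dense, there is $x\in G^*$ such that each polynomial in this definition is either identically zero on $\bH$ or non-zero at $x$. All these polynomials have constant valuation on some neighbourhood of $x$ in $\bH(K)$. That neighbourhood lies in $G^*$.
\end{proof}

\section{Bounded and unbounded subgroups}

This section is independent of the previous one, and makes no tameness assumption.

\subsection{Unbounded open subgroups of $\bH(K)$}\label{sec:unbounded}

\begin{theorem}\label{thm:unbounded}
Let $(K,v)$ be a perfect henselian valued field, and let $\bH\leq\SL_n$ be a semisimple almost $K$-simple $K$-group. If $G$ is an unbounded open subgroup of $\bH(K)$, then $\bH$ is $K$-isotropic and $\bH(K)^+\leq G$.
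\end{theorem}

\begin{proof}
Regard $G$ as a new predicate on $(K,v)$. As $G$ is unbounded, compactness gives an elementary extension $(K',v,G')$ of $(K,v,G)$ and an element $g'\in G'$ such that $\tau:=-v(g')$ exceeds every element of $\Gamma$. As $G$ is open, there is $\gamma\in\Gamma$ for which the following holds in $K$, and hence also in $K'$:
\begin{equation}\label{eq:ball}
x\in\bH(K')\ \text{ and }\ v(x-1)>\gamma\quad\Longrightarrow\quad x\in G'.
\end{equation}
Define
\begin{align*}
R&:=\{a\in K': v(a)\geq -m\tau\text{ for some }m\in\N\},\\
\mm&:=\{a\in K': v(a)>m\tau\text{ for all }m\in\N\}.
\end{align*}
Then $R$ is the valuation ring of a coarsening of $v$, so is henselian, and $\mm$ is its maximal ideal. Also $K\subseteq R$. Choose a maximal subfield $F$ of $R$ containing $K$. By Lemma~\ref{lem:coeff}, $R=F\oplus\mm$, and the projection $\pi\colon R\to F$ is a $K$-algebra homomorphism.

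Non-zero elements of $F$ are units of $R$, so their values lie in the convex subgroup $\Delta$ generated by $\tau$. Compose $v$ with the weakly increasing homomorphism $\Delta\to\R$ that sends $\tau$ to $1$. This gives a real-valued valuation $w$ on $F$, which is trivial on $K$. Put $G_F:=G'\cap\bH(F)$, a group containing $G$.

\medskip
\emph{Claim 1.} The valued field $(F,w)$ is perfect and henselian, and $\bH$ is almost $F$-simple. The group $G_F$ contains every $x\in\bH(F)$ with $w(x-1)>0$, and it contains an element $g$ with $w(g)=-1$.

\emph{Proof of Claim 1.}
By Lemma~\ref{lem:coeff}, $F$ is relatively algebraically closed in $K'$. So it is perfect and henselian for $v$, and hence henselian for the coarsening $w$. Since $K\prec K'$, the field $K$ is relatively algebraically closed in $F$. Thus $\Gal(F^{\alg}/F)$ maps onto $\Gal(K^{\alg}/K)$, and so permutes the almost simple factors of $\bH$ transitively.

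If $w(x-1)>0$ then $v(x-1)>\gamma$, so \eqref{eq:ball} applies. Finally, $g'$ has entries in $R$, so we may put $g:=\pi(g')\in\bH(F)$. As $g\equiv g'$ modulo $\mm$, we have $v(g)=-\tau$, that is, $w(g)=-1$. Both matrices lie in $\SL_n(R)$, so $g^{-1}g'\equiv 1$ modulo $\mm$. By \eqref{eq:ball}, $g^{-1}g'\in G'$, and hence $g\in G_F$.
\hfill$\square$ \emph{(Claim 1)}

\medskip
We also write $w$ for the unique extension of $w$ to $F^{\alg}$. It is invariant under $\Gal(F^{\alg}/F)$, and its valuation ring $\mathcal O_w$ contains $K^{\alg}$.

\medskip
\emph{Claim 2.} Some $h\in G_F$ has an eigenvalue outside $\mathcal O_w$.

\emph{Proof of Claim 2.}
Let $\sigma_i\colon\bH\to\SL_{n_i}$ be the composition factors, over $K^{\alg}$, of the natural representation of $\bH$. The kernel of $\bigoplus_i\sigma_i$ is a unipotent normal subgroup of a semisimple group, so is finite. Hence $\bigoplus_i\sigma_i$ is a finite morphism: the ring $K^{\alg}[\bH]$ is integral over the $K^{\alg}$-subalgebra generated by the matrix entries of the $\sigma_i$. Since $\mathcal O_w$ is integrally closed and $w(g)<0$, some $\sigma_i(g)$ has an entry outside $\mathcal O_w$.

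By Burnside's theorem, $\sigma_i(\bH(K^{\alg}))$ spans $M_{n_i}(K^{\alg})$. So does $\sigma_i(G)$, by Fact~\ref{fact:dense}. The trace form on $M_{n_i}(K^{\alg})$ is non-degenerate, so each entry of $\sigma_i(g)$ is a $K^{\alg}$-linear combination of the elements $\tr(\sigma_i(b)\sigma_i(g))$ with $b\in G$. Thus $\tr\sigma_i(bg)\notin\mathcal O_w$ for some $b\in G$. This trace is a sum of eigenvalues of $bg$, so we may take $h:=bg$.
\hfill$\square$ \emph{(Claim 2)}

\medskip
\emph{Claim 3.} There is a non-trivial cocharacter $\lambda$ of $\bH$, defined over $F$, such that $G_F$ contains the $F$-points of $\bU(\lambda)$ and of $\bU(\lambda^{-1})$.

\emph{Proof of Claim 3.}
Write $(F^{\alg})^n=\bigoplus_\alpha V_\alpha$, where $V_\alpha$ is the generalised eigenspace of $h$ for the eigenvalue $\alpha$. The real numbers $w(\alpha)$ generate a free abelian group $\Lambda$ of finite rank. There is a homomorphism $\ell\colon\Lambda\to\Z$ which is strictly increasing on the finite set of the $w(\alpha)$: approximate the inclusion $\Lambda\to\R$ by a homomorphism to $\mathbb Q$, and clear denominators. Let $\lambda(t)$ act on $V_\alpha$ as the scalar $t^{\ell(w(\alpha))}$.

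By Claim 2 and $\det h=1$, the $w(\alpha)$ are not all equal, so $\lambda$ is non-trivial. It is Galois invariant because $w$ is, so it is defined over $F$. To see that it takes values in $\bH$, let $s\in\bH$ be the semisimple part of $h$. In an eigenbasis of $s$, the Zariski closure of $\langle s\rangle$ consists of the diagonal matrices whose entries satisfy all the multiplicative relations satisfied by those of $s$. The entries of $\lambda(t)$ satisfy these relations, since $\ell\circ w$ is a homomorphism.

Let $x$ be an $F$-point of $\bU(\lambda)$. By the choice of $\ell$, the matrix $x-1$ is a sum of elements $y\in\Hom(V_\beta,V_\alpha)$ with $w(\alpha)>w(\beta)$. On $\Hom(V_\beta,V_\alpha)$, conjugation by $h$ has the form $\alpha\beta^{-1}(1+\nu)$ with $\nu$ nilpotent. Thus, for $m\in\N$,
\[h^myh^{-m}=(\alpha\beta^{-1})^m\sum_{0\leq j<n^2}\binom{m}{j}\nu^j(y).\]
The value under $w$ of the sum is bounded below independently of $m$, and $w(\alpha\beta^{-1})$ is a positive real number. Hence $w(h^mxh^{-m}-1)>0$ for large $m$. By Claim 1, $h^mxh^{-m}\in G_F$, and so $x\in G_F$. For $\bU(\lambda^{-1})$, argue in the same way with $h^{-1}$.
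\hfill$\square$ \emph{(Claim 3)}

\medskip
By Claim 3 and Fact~\ref{fact:BT}, applied over $F$, we have $\bH(F)^+\leq G'$. Therefore
\[\bH(K)^+\leq\bH(F)^+\cap\bH(K)\leq G'\cap\bH(K)=G.\]
For isotropy, write $\lambda(t)=\sum_{|j|\leq r}p_jt^j$ with $p_j\in M_n(F)$. The statement that such a sum is a non-trivial cocharacter of $\bH$ is a finite system of polynomial equations and inequations over $K$ in the entries of the $p_j$. The system has a solution in $K'$, so it has one in $K$.
\end{proof}

\subsection{Normal subgroups of bounded groups}\label{sec:bounded}

\begin{proposition}\label{prop:bounded}
Let $(K,v,\ldots)$ be any expansion of a perfect henselian valued field, and let $\bH\neq 1$ be a connected $K$-group. A bounded, open, definable subgroup $G$ of $\bH(K)$ is never definably almost simple.
\end{proposition}

\begin{proof}
For $\gamma\geq 0$, the congruence subgroup $G_\gamma:=\{x\in G:v(x-1)>\gamma\}$ is open in $\bH(K)$, so is infinite by Fact~\ref{fact:dense}. Choose $\gamma$ so large that $G_\gamma\neq G$. Then
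\[N:=\bigcap_{g\in G}g^{-1}G_\gamma\, g\]
is a proper definable normal subgroup of $G$. Choose $\delta\geq 0$ with $v(g)\geq-\delta$ for all $g\in G$. For $g,x\in G$ we have $v(gxg^{-1}-1)\geq v(x-1)-2\delta$. So $N$ contains $G_{\gamma+2\delta}$, and is infinite.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

In both cases of the theorem, $K$ is perfect and henselian. Proposition~\ref{prop:linear} gives a semisimple almost $K$-simple $K$-group $\bH$ and a definable isomorphism from $G/Z(G)$ onto a subgroup $G^*$ of $\bH(K)$. By Proposition~\ref{prop:open}, $G^*$ is open in $\bH(K)$. As a definable quotient of $G$, it is definably almost simple, so it is unbounded by Proposition~\ref{prop:bounded}. Theorem~\ref{thm:unbounded} now shows that $\bH$ is $K$-isotropic and that $\bH(K)^+\leq G^*\leq\bH(K)$. In case (ii) the field $K$ is algebraically closed, so $\bH(K)^+=\bH(K)$ and $G^*=\bH(K)$. \qed

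\begin{thebibliography}{CHRV23}

\bibitem[AH25]{AH}
J.~P. Acosta L\'opez and A.~Hasson, \emph{On groups and fields definable in 1-h-minimal fields}, J. Inst. Math. Jussieu \textbf{24} (2025), 203--248.

\bibitem[Bor91]{Bor}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[BT73]{BT}
A.~Borel and J.~Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. (2) \textbf{97} (1973), 499--571.

\bibitem[CHR22]{CHR}
R.~Cluckers, I.~Halupczok and S.~Rideau-Kikuchi, \emph{Hensel minimality I}, Forum Math. Pi \textbf{10} (2022).

\bibitem[CHRV23]{CHRV}
R.~Cluckers, I.~Halupczok, S.~Rideau-Kikuchi and F.~Vermeulen, \emph{Hensel minimality II: Mixed characteristic and a diophantine application}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[EP05]{EP}
A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

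\bibitem[GHM26]{GHM}
J.~Gismatullin, I.~Halupczok and D.~Macpherson, \emph{On simple groups definable in some valued fields}, arXiv:2601.08423, 2026.

\bibitem[Hum75]{Hum}
J.~E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem[LR75]{LR}
A.~H. Lightstone and A.~Robinson, \emph{Nonarchimedean fields and asymptotic expansions}, North-Holland, 1975.

\bibitem[PPS00]{PPS}
Y.~Peterzil, A.~Pillay and S.~Starchenko, \emph{Definably simple groups in o-minimal structures}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4397--4419.

\bibitem[PYZ26]{PYZ}
A.~Pillay, N.~Yao and Z.~Zhang, \emph{On groups definable in $p$-adically closed fields}, arXiv:2601.20565, 2026.

\bibitem[Pra82]{Pra82}
G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982), 197--202.

\bibitem[Pra20]{Pra20}
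G.~Prasad, \emph{A new approach to unramified descent in Bruhat--Tits theory}, Amer. J. Math. \textbf{142} (2020), 215--253.

\bibitem[PZ78]{PZ}
A.~Prestel and M.~Ziegler, \emph{Model theoretic methods in the theory of topological fields}, J. Reine Angew. Math. \textbf{299/300} (1978), 318--341.

\bibitem[Rob56]{Rob}
A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[Spr98]{Spr}
T.~A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
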